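\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\let\eps=\varepsilon
\let\phi=\varphi
\newcommand{\cut}[1]{\|#1\|_\square}

\begin{document}
\title{Linear bounds for forcing quasirandomness with two sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the \emph{two sets condition} for \emph{quasirandom graphs}. Reiher and Schacht showed that an $n$-vertex graph is $(\eps,p)$-quasirandom if any two vertex sets $A$, $B$ support $p^3|A||B|n\pm\eta n^3$ triangles, where $\eta=\eta(\eps,p)$, and they asked whether $\eta$ can be polynomial in $\eps$ and $p$.

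We show that $\eta=c\eps p^4$ suffices, and so does $\eta=c\eps^2p^3$. If $\eps\le p^4$, or if the maximum degree is $O(pn)$, then $\eta=c\eps p^3$ suffices. Up to absolute constants, $\eps p^3$ is optimal when $\eps$ is small compared to~$p$, and $\eps^2p^3$ is optimal when $p$ is small compared to~$\eps$. For an arbitrary graph in place of the triangle we obtain a bound that is linear in $\eps$ and polynomial in~$p$.
\end{abstract}
\maketitle

\section{Introduction}

The theory of quasirandom graphs, which goes back to Thomason~\cite{Th} and to Chung, Graham, and Wilson~\cite{CGW}, identifies many properties that are equivalent to an even distribution of the edges.

\begin{dfn}
Let $\eps>0$ and $p\in(0,1]$. An $n$-vertex graph $G=(V,E)$ is \emph{$(\eps,p)$-quasirandom} if for all $A,B\subseteq V$ the number of adjacent pairs in $A\times B$ is $p|A||B|\pm\eps n^2$.
\end{dfn}

Simonovits and S\'os~\cite{SiSo} proved that $G$ is quasirandom if every vertex set spans the expected number of copies of a fixed graph $F$ with at least one edge. Conlon, Fox, and Sudakov~\cite{CFS} showed that, for fixed $p$, the admissible counting error is polynomial in $\eps$, and linear if $F$ is a clique. He~\cite{He} obtained a linear bound for every $F$ when each vertex of $F$ is confined to a set of its own. Recently Yue~\cite{Yue} did so under the original hypothesis, with a constant that is not shown to be polynomial in~$p$.

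For the triangle, Reiher and Schacht~\cite{RS} found that it is enough to confine two vertices. Let $\triangle(A,B,V)$ count the triples in $A\times B\times V$ that span a triangle. They proved that for all $\eps$ and $p$ there is an $\eta>0$ such that every $n$-vertex graph with
\begin{equation}\label{eq:2sets}
\triangle(A,B,V)=p^3|A||B|n\pm\eta n^3\qquad\text{for all }A,B\subseteq V
\end{equation}
is $(\eps,p)$-quasirandom. Their $\eta^{-1}$ is of tower type. In~\cite[Section~5]{RS} they record an improvement to $\eta^{-1}=2^{(\eps p)^{-O(1)}}$ due to L.~M.~Lov\'asz, and ask whether $\eta=\mathrm{poly}(\eps,p)$ is possible.

They also asked how many sets are needed for larger cliques (see also~\cite{HKPP}). Li and Liu~\cite{LL} showed that two sets always suffice. More generally, they proved that a graphon is constant if all its edge-rooted $F$-densities are positive constants. Their passage to graphs uses compactness. Their stability estimate concerns graphons that are bounded away from zero, with errors measured in $L^1$, and so it does not apply to graphs.

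We answer the quantitative question for every graph $F$, with a linear dependence on $\eps$. Suppose that $F$ has $m\ge1$ edges. For each of the $2m$ ordered pairs $(i,j)$ with $ij\in E(F)$, count the homomorphisms $F\to G$ that send $i$ into $A$ and $j$ into $B$, and let $N_F(A,B)$ be the average of these numbers. Thus $N_{K_3}(A,B)=\triangle(A,B,V)$.

\begin{thm}\label{thm:F}
There is an absolute constant $C$ such that the following holds for every graph $F$ with $m\ge1$ edges and all $p,\eps\in(0,1]$. If $\eta\le\eps\,(p/2)^{Cm^2}$, then every $n$-vertex graph $G=(V,E)$ with
\[
N_F(A,B)=p^m|A||B|n^{|V(F)|-2}\pm\eta n^{|V(F)|}\qquad\text{for all }A,B\subseteq V
\]
is $(\eps,p)$-quasirandom.
\end{thm}

The random graph $G(n,p-2\eps)$ shows that the dependence on $\eps$ is optimal. For the triangle we also obtain sharp information on the dependence on $p$.

\begin{thm}\label{thm:K3}
There are an absolute constant $c>0$ and, for every $\Delta\ge1$, a constant $c_\Delta>0$ such that for all $p,\eps\in(0,1]$ a graph $G$ satisfying~\eqref{eq:2sets} is $(\eps,p)$-quasirandom in each of the following cases:
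\begin{enumerate}
\item[(a)] $\eta\le c\,\eps p^3\max(\eps,p)$;
\item[(b)] $\eta\le c\,\eps p^3$ and $\eps\le p^4$;
\item[(c)] $\eta\le c_\Delta\,\eps p^3$ and the maximum degree of $G$ is at most $\Delta pn$.
\end{enumerate}
\end{thm}

Our next result shows that the order $\eps p^3$ in (b) cannot be improved. One might hope that $\eta=c\eps p^3$ suffices without any restriction. This is false, as (a) is optimal for small~$p$.

\begin{thm}\label{thm:ex}
There are arbitrarily large graphs that satisfy~\eqref{eq:2sets} and are not $(\eps,p)$-quasirandom in each of the following cases:
\begin{enumerate}
\item[(a)] $\eta=145\,\eps p^3$ and $\eps\le p/66$;
\item[(b)] $\eta=76\,\eps^2p^3$, $\eps\le1/15$, and $p$ is sufficiently small depending on $\eps$.
\end{enumerate}
\end{thm}

Condition~\eqref{eq:2sets} was introduced in the study of forcing pairs. Let $C_4^\triangle$ arise from the $4$-cycle by extending each edge to a triangle with a new vertex, and write $t(F,G)$ for the homomorphism density. By~\cite[Proposition~3.1]{RS}, the hypothesis of the following corollary implies~\eqref{eq:2sets} with $\eta=8\zeta^{1/4}p^3$. So Theorem~\ref{thm:K3}(a) shows that the pair $(K_3,C_4^\triangle)$ is forcing with a polynomial bound that does not depend on $p$.

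\begin{cor}
There is an absolute constant $C$ such that for all $p,\zeta\in(0,1]$ every graph $G$ with $t(K_3,G)\ge(1-\zeta)p^3$ and $t(C_4^\triangle,G)\le(1+\zeta)p^{12}$ is $(C\zeta^{1/8},p)$-quasirandom.\qed
\end{cor}

\subsection*{Organisation}
Section~\ref{sec:F} contains the notation and the proof of Theorem~\ref{thm:F}. Theorem~\ref{thm:K3} is proved in Section~\ref{sec:K3}, and the constructions for Theorem~\ref{thm:ex} follow in Section~\ref{sec:ex}. Section~\ref{sec:conc} describes what remains open.

\section{The two sets condition for general graphs}\label{sec:F}

\subsection{Notation}
Throughout, $(V,\lambda)$ is a finite probability space in which all points have positive mass. Integrals, norms, and inner products refer to $\lambda$ and its powers. A \emph{kernel} is a function $a\colon V^2\to\mathbb R$, and its \emph{cut norm} is $\cut a=\max_{A,B\subseteq V}|\int_{A\times B}a|$. Juxtaposition denotes pointwise products, whereas
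\[
(a\circ b)(x,y)=\int a(x,z)b(z,y)\,dz\qquad\text{and}\qquad(a\circ f)(x)=\int a(x,z)f(z)\,dz
\]
for a kernel $b$ and a function $f$ on $V$. We write $a_x=a(x,\cdot)$ for the rows of $a$, $d_a=a\circ1$ for its degree function, and $a^{\mathsf T}$ for its transpose. A graph is identified with its adjacency matrix, with $\lambda$ uniform.

\begin{fact}\label{f:cut}
Let $R$ be a kernel with $\cut R\le\delta$.
\begin{enumerate}
\item[(i)] We have $|\int R(x,y)f(x)g(y)|\le4\delta\|f\|_\infty\|g\|_\infty$, and hence $\|R\circ g\|_1\le4\delta\|g\|_\infty$.
\item[(ii)] Suppose that kernels $a_{ij}$ are assigned to the $m$ edges of a graph, that one of them is $R$, and that the others are bounded by $B$ in absolute value. Then $|\int\prod_{ij}a_{ij}(x_i,x_j)|\le4B^{m-1}\delta$.
\item[(iii)] For vectors $f_x$, $g_y$ in a real Hilbert space, $|\int R(x,y)\langle f_x,g_y\rangle|\le8\delta\max_x\|f_x\|\max_y\|g_y\|$.
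\end{enumerate}
\end{fact}

Part (i) is standard. Part (ii) is the counting lemma, which follows from (i) by fixing all variables except the two arguments of $R$. Part (iii) follows from (i) and Grothendieck's inequality, whose constant is less than $2$ (see~\cite{AN}). It will be needed only in Section~\ref{sec:K3}.

\subsection{The entropy argument}
Fix a graph $F$ with $m\ge1$ edges. For a symmetric kernel $a$ and $ij\in E(F)$, let $t_{ij}(a)(x_i,x_j)$ be the integral of $\prod_{i'j'\in E(F)\setminus\{ij\}}a(x_{i'},x_{j'})$ over all variables other than $x_i$ and $x_j$. Let $T(a)$ be the average of $t_{ij}(a)$ over the $2m$ ordered pairs $(i,j)$. This is a symmetric kernel.

\begin{prop}\label{p:F}
Let $p\in(0,1]$ and let $w\colon V^2\to[0,1/p]$ be symmetric. Then $u=w\,T(w)$ satisfies
\[
\|w-u\|_1\le(2/p)^{Cm^2}\cut{u-1}
\]
for an absolute constant $C$.
\end{prop}

The proof begins with an entropy inequality and a variance computation, a scheme due to Li and Liu~\cite{LL}. They compare the measure $\prod w(x_i,x_j)$ with the uniform one, which requires control of $\log w$. We compare it with $\prod u(x_i,x_j)$ instead. These two measures have the same support, and their averaged edge marginals are close in $L^1$, although $u$ is close to $1$ only in the cut norm. At the end we linearise at the constant kernel, a step that has a counterpart in~\cite{Yue}.

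\begin{proof}
In this proof $X\lesssim Y$ means $X\le(2/p)^{Cm^2}Y$ for some absolute constant $C$. Set
\[
k=T(w),\qquad R=u-1,\qquad\delta=\cut R,\qquad\phi=w-u=w(1-k).
\]
Let $\ell=-\log k$ where $u>0$, and $\ell=0$ elsewhere. Since $k\le p^{1-m}$, and since $k|\log k|$ and $k\log^2k$ are at most $1+k^2$, the kernels $w$, $u$, $\phi$, $1+\phi$, $u\ell$, and $u\ell^2$ are bounded by $2p^{-2m}$ in absolute value. So each application of Fact~\ref{f:cut}(ii) below produces an error $\lesssim\delta$. In particular,
\begin{equation}\label{eq:T}
\|T(u)-1\|_1\lesssim\delta\qquad\text{and}\qquad\|k-T(1+\phi)\|_1\lesssim\delta.
\end{equation}
To see this, note that $u-1=w-(1+\phi)=R$, place the sign of the difference in question on the edge $ij$, and exchange the kernels on the other edges one at a time.

On $V^{V(F)}$ consider the functions
\[
\mu=\prod_{ij\in E(F)}w(x_i,x_j),\qquad\nu=\prod_{ij\in E(F)}u(x_i,x_j),\qquad S=\sum_{ij\in E(F)}\ell(x_i,x_j).
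\]
Wherever $\mu>0$, all the values $k(x_i,x_j)$ are positive, and thus $\nu>0$. It follows that $\mu=\nu e^S$ everywhere. Moreover, $(e^S-1)S\ge\min(1,e^S)S^2\ge p^{m^2}S^2$. As $\ell$ is symmetric, we obtain
\[
p^{m^2}\int\nu S^2\le\int(\mu-\nu)S=m\int u\ell\,\bigl(1-T(u)\bigr)\lesssim\delta.
\]
Expand $S^2$ as a sum over ordered pairs of edges, and in each term replace $u$ by $1$ on all edges outside the pair. The term then becomes $\int u\ell^2$, $\int d_{u\ell}^2$, or $(\int u\ell)^2$, according as the two edges are equal, share one vertex, or are disjoint. All these are nonnegative, whence $\int u\ell^2\lesssim\delta$.

From $w\ge p^{m-1}u$ we get $k\ge p^{m^2}T(u)$. So by~\eqref{eq:T} the set where $k<p^{m^2}/2$ has measure $\lesssim\delta$. Outside this set, $|1-k|\le\max(1,k)|\log k|$ yields $w(1-k)^2\le\max(k,1/k)\,u\ell^2\lesssim u\ell^2$. Consequently,
\begin{equation}\label{eq:quad}
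p\int\phi^2\le\int w(1-k)^2\lesssim\delta.
\end{equation}

Now expand $T(1+\phi)$. Every term with at least two factors $\phi$ has $L^1$-norm $\lesssim\int\phi^2\lesssim\delta$. The terms with exactly one factor $\phi$ add up to
\[
N(x,y)=\alpha\bigl(d_\phi(x)+d_\phi(y)\bigr)+\beta\int\phi,
\]
where $\alpha,\beta\ge0$ and $2\alpha+\beta=m-1$. Thus $\|k-1-N\|_1\lesssim\delta$ by~\eqref{eq:T}. Together with~\eqref{eq:quad} and the identity $\phi=u(1-k)+w(1-k)^2$ this gives
\begin{equation}\label{eq:lin}
\|\phi+uN\|_1\lesssim\delta.
\end{equation}
We integrate over $y$ and use Fact~\ref{f:cut}(i) to replace $u$ by $1$. The result is
\[
\Bigl\|(1+\alpha)d_\phi+(\alpha+\beta)\int\phi\Bigr\|_1\lesssim\delta.
\]
The function inside the norm has mean $m\int\phi$. Hence $|\int\phi|\lesssim\delta$, then $\|d_\phi\|_1\lesssim\delta$, and so $\|N\|_1\lesssim\delta$. Finally,~\eqref{eq:lin} yields $\|\phi\|_1\lesssim\delta$.
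\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Let $W$ be the adjacency matrix of $G$, and put $w=W/p$ and $u=w\,T(w)$. We have $N_F(A,B)=p^mn^{|V(F)|}\int_{A\times B}u$, so the hypothesis says that $\cut{u-1}\le\eta p^{-m}$. Since $\cut{W-p}\le\|w-u\|_1+\cut{u-1}$, the theorem follows from Proposition~\ref{p:F}.
\end{proof}

\section{Proof of Theorem~\ref{thm:K3}}\label{sec:K3}

In this section $M\ge1$ and $w\colon V^2\to[0,M]$ is symmetric. We set
\[
k=w\circ w,\qquad u=wk,\qquad R=u-1,\qquad\delta=\cut R,\qquad d=d_w,\qquad h=d-1,
\]
and we measure the deviation of $w$ from a quasirandom kernel by
\[
\chi=\int w(k-1)^2\qquad\text{and}\qquad\sigma=\int h^2.
\]
From now on the constants implicit in $\lesssim$ and $O(\cdot)$ are absolute unless stated otherwise. We shall often use that
\begin{equation}\label{eq:rows}
k(x,y)=\langle w_x,w_y\rangle\qquad\text{and}\qquad\|w_x\|_2^2\le Md(x).
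\end{equation}
The first lemma reduces our task to estimating $\chi$ and $\sigma$. It always applies with $\Delta=M$.

\begin{lemma}\label{l:red}
If $\Delta\ge1$ and $d\le\Delta$ everywhere, then
\[
\chi=3\int h+\sigma+O(\delta M\Delta)\qquad\text{and}\qquad\cut{w-1}\lesssim\chi+\sigma+\delta M\Delta.
\]
\end{lemma}

\begin{proof}
We have $w(k-1)^2=(w+k-2)+R(k-2)$. By~\eqref{eq:rows} and Fact~\ref{f:cut}(iii), the last kernel has cut norm $O(\delta M\Delta)$. Since $\int(w+k-2)=\int(d+d^2-2)=3\int h+\sigma$, the first claim follows. Writing $\xi=\chi+\sigma+\delta M\Delta$, we also get $\cut{w+k-2}\lesssim\xi$.

The degree function of $w+k-2$ is $2h+w\circ h$, and $\|w\circ h\|_1\le\int d|h|\le\|h\|_1+\sigma$. Therefore $\|h\|_1\lesssim\xi$. For $a=w-1$ we have
\[
(w+k-2)(x,y)=a(x,y)+(a\circ a)(x,y)+h(x)+h(y),
\]
so it remains to prove $\cut{a\circ a}\lesssim\xi$. By the Cauchy--Schwarz inequality it suffices to show that $g=a\circ\mathbf 1_A$ satisfies $\int g^2\lesssim\xi$ for every $A\subseteq V$.

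Write $g=g_1+g_2$ with $g_1=R\circ\mathbf 1_A$ and $g_2=(w(1-k))\circ\mathbf 1_A$. Then $\|g_1\|_1\le4\delta$ and $g_2^2\le d\cdot d_{w(k-1)^2}$. Where $d\le2$ we have $|g|\le2$, and $g^2=gg_1+gg_2$ implies $g^2\le4|g_1|+g_2^2$. Where $d>2$ we have $|g|\le d\le2h$. Altogether $\int g^2\le16\delta+2\chi+4\sigma$.
\end{proof}

\subsection{Arbitrary degrees}
The next proof is a robust version of the following observation. If $u=1$, then the Cauchy--Schwarz inequality gives
\[
\bigl(d(x)+d(y)\bigr)^2=\Bigl(\int w(x,z)w(y,z)\bigl(k(x,z)+k(y,z)\bigr)\,dz\Bigr)^2\le k(x,y)\bigl(2(w\circ k)(x,y)+2\bigr).
\]
When we multiply by $w(x,y)$ and integrate, the paths with three edges cancel and $\int d^3\le1$ remains. Below we insert weights that keep the errors small at vertices of large degree.

\begin{prop}\label{p:gen}
We have $\chi+\sigma\lesssim\delta M^2$.
\end{prop}

\begin{proof}
Put $D=d+2$, $\theta=d/\sqrt D$, and $s(x,y)=\theta(x)+\theta(y)$. Define
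\begin{align*}
A(x,y)&=\int\frac{w(x,z)u(y,z)}{\sqrt{D(z)}}\,dz,&
B(x,y)&=\int\frac{w(x,z)k(y,z)u(y,z)+u(x,z)u(y,z)}{D(z)}\,dz,
\end{align*}
and let $A_0$ and $B_0$ arise from these formulae by replacing every $u$ by $1$. For all $x$, $y$ and every real $\alpha$ we have
\begin{equation}\label{eq:sq}
\begin{split}
0&\le\int w(x,z)w(y,z)\Bigl(1-\alpha\,\frac{k(x,z)+k(y,z)}{\sqrt{D(z)}}\Bigr)^2dz\\
&=\bigl(k-2\alpha(A+A^{\mathsf T})+\alpha^2(B+B^{\mathsf T})\bigr)(x,y).
\end{split}
\end{equation}
Consider the symmetric kernel
\[
\Psi(x,y)=B_0(x,y)+B_0(y,x)+\tfrac1{18}\bigl(\sigma+h(x)^2+h(y)^2\bigr).
\]
If $\sigma\le1$, then $\int D\le4$ and so $B_0\ge\int1/D\ge1/4$. Thus in any case
\[
\Psi(x,y)\ge\tfrac1{18}\bigl(1+h(x)^2+h(y)^2\bigr)\gtrsim\bigl(D(x)+D(y)\bigr)^2.
\]
As $\theta^2\le D$, the kernel $\psi=s^2/\Psi$ satisfies
\begin{equation}\label{eq:psi}
\psi(x,y)\lesssim\frac1{D(x)+D(y)}\le\frac1{\sqrt{D(x)D(y)}}.
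\end{equation}
We take $\alpha=s(x,y)/\Psi(x,y)$ in~\eqref{eq:sq}, multiply by $w\Psi$, and integrate. This yields
\begin{equation}\label{eq:main}
\int u\Psi\ge4\int wsA-2\int w\psi B.
\end{equation}

Next we show that replacing $u$, $A$, $B$ by $1$, $A_0$, $B_0$ changes each integral in~\eqref{eq:main} by $O(\delta M^2)$. For the first integral this follows from Fact~\ref{f:cut}(i), applied for each fixed $z$ in the definition of $B_0$, because $w(x,z)\le M$, $k(y,z)/D(z)\le M$, and $|h|\le M$. For the second one,
\[
\int ws(A-A_0)=\int R(y,z)\Bigl\langle w_ys_y,\frac{w_z}{\sqrt{D(z)}}\Bigr\rangle.
\]
The two vectors have norms at most $2M^{3/2}$ and $M^{1/2}$, so Fact~\ref{f:cut}(iii) applies. For the third one,
\begin{align*}
\int w\psi(B-B_0)={}&\int R(y,z)\Bigl\langle w_y\otimes(w_y\psi_y),\frac{w_z\otimes w_z}{D(z)}\Bigr\rangle\\
&+\int R(y,z)\Bigl\langle w_y\psi_y\sqrt D,\frac{u_z}{D(z)\sqrt D}\Bigr\rangle+\int R(x,z)\frac{d_{w\psi}(x)}{D(z)}.
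\end{align*}
By~\eqref{eq:rows} and~\eqref{eq:psi}, both vectors in the first term have norm $O(M)$. In the second term the first vector has norm $O(M^{1/2})$, and the second has norm at most $M^{3/2}$, since $u(x,z)\le Mw(x,z)\sqrt{d(x)d(z)}$. In the last term $d_{w\psi}\lesssim1$. So by Fact~\ref{f:cut} all three terms are $O(\delta M^2)$.

Since $2\int w\psi B_0=\int w\psi(B_0+B_0^{\mathsf T})\le\int ws^2$, we have shown that
\begin{equation}\label{eq:smooth}
\int\Psi\ge4\int wsA_0-\int ws^2-O(\delta M^2).
\end{equation}
We estimate these integrals in terms of
\[
P=\int\frac{d^3}D\qquad\text{and}\qquad Y=\int\frac{d\,d_k}D=\int w(x,y)\frac{d(x)d(y)}{D(x)}.
\]
Clearly $\int\Psi=2Y+2\int1/D+\sigma/6$. The inequality of arithmetic and geometric means gives
\[
\int ws^2=2P+2\int w(x,y)\theta(x)\theta(y)\le2P+2Y.
\]
If $a\ge0$ is symmetric and $(f(x)-f(y))(g(x)-g(y))\le0$ for all $x$, $y$, then $\int a(x,y)f(x)g(y)\ge\int d_afg$. As $\theta$ and $d\theta$ increase with $d$, while $D^{-1/2}$ decreases, we obtain
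\[
\int wsA_0=\int w(x,z)\frac{d(x)\theta(x)}{\sqrt{D(z)}}+\int k(y,z)\frac{\theta(y)}{\sqrt{D(z)}}\ge P+Y.
\]
Thus $Y$ cancels in~\eqref{eq:smooth}, and we are left with
\[
2\int\frac{d^3-1}{d+2}\le\frac\sigma6+O(\delta M^2).
\]
The integrand equals $h+h^2(d+1)/(d+2)\ge h+h^2/2$. Hence $2\int h+\frac56\sigma\le O(\delta M^2)$. By Lemma~\ref{l:red} the left-hand side is $\frac23\chi+\frac16\sigma+O(\delta M^2)$, and the proposition follows.
\end{proof}

\subsection{Bounded degrees}
When the degrees are bounded, a truncated form of the argument from Section~\ref{sec:F} saves a factor $M$.

\begin{prop}\label{p:bdd}
If $\Delta\ge1$ and $d\le\Delta$ everywhere, then $\cut{w-1}\le C_\Delta\delta M$, where $C_\Delta$ depends only on $\Delta$.
\end{prop}

\begin{proof}
In this proof the implicit constants may depend on $\Delta$. Set $\gamma=\delta M$, $\Gamma_0=\Delta^2+\Delta+1$, and $L=\exp(2\Gamma_0+1)$, and define
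\[
v=w\min(k,L),\qquad\omega=u-v\ge0,\qquad\tau=\int\omega.
\]
Let $\ell=-\log\min(k,L)$ where $v>0$, and $\ell=0$ elsewhere. Call a symmetric kernel $a$ \emph{tame} if $|a|\lesssim w$ pointwise. The kernels $w$, $v$, $v\ell$, and $v\ell^2$ are tame. For tame $a$ we have $d_{|a|}\lesssim1$ and $\|a_x\|_2^2\lesssim M$, so Fact~\ref{f:cut}(iii) shows that
\begin{equation}\label{eq:tame}
\int u\,(a\circ b)=\int d_ad_b+O(\gamma)\qquad\text{for tame $a$ and $b$.}
\end{equation}

Most rows of $u$ obey the same $L^2$-bound. Indeed, let $\kappa=d_{uk}$ and $X=\{x\colon\kappa(x)>\Delta^2+1\}$. We have $d_k\le\Delta^2$, and Fact~\ref{f:cut}(iii) gives $\|\kappa-d_k\|_1\lesssim\gamma$. Therefore
\begin{equation}\label{eq:X}
\lambda(X)\le\int_X\kappa\lesssim\gamma\qquad\text{and}\qquad\int_Xd_u\le\lambda(X)+\delta\lesssim\gamma,
\end{equation}
while $\|\omega_x\|_2^2\le\|u_x\|_2^2\le M\kappa(x)\lesssim M$ for $x\notin X$.

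We claim that if $a$ is tame, $\Gamma\ge0$, and $d_{|a|}\le\Gamma$ outside $X$, then
\begin{equation}\label{eq:claim}
\int\omega\,(|a|\circ v)\le\Gamma\tau+O(\gamma)\qquad\text{and}\qquad\Bigl|\int a\,(v\circ v-1)\Bigr|\le2\Gamma\tau+O(\gamma).
\end{equation}
Note first that $\int d_\omega d_{|a|}\le\Gamma\tau+O(\gamma)$ by~\eqref{eq:X}. In $\int\omega(x,y)|a(x,z)|v(z,y)$ the points $y\in X$ contribute $O(\int_X\kappa)=O(\gamma)$, because $|a|\circ v\lesssim k$. For $y\notin X$ we use $v\le1+R$, so these points contribute at most
\[
\int d_\omega d_{|a|}+\int R(z,y)\bigl\langle|a_z|,\mathbf 1_{y\notin X}\,\omega_y\bigr\rangle\le\Gamma\tau+O(\gamma).
\]
This proves the first estimate. For the second one we write
\[
(v\circ v-1)(x,y)=(v\circ R)(x,y)+d_R(x)-(v\circ\omega)(x,y)-d_\omega(x).
\]
Integrated against $a$, the first two terms give $O(\gamma)$ by Fact~\ref{f:cut}. By what we have just shown, each of the last two gives at most $\Gamma\tau+O(\gamma)$ in absolute value. Thus~\eqref{eq:claim} holds.

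On $V^3$ let $\mu$ and $\nu$ be the products of $w$ and of $v$, respectively, over the three pairs of coordinates, and let $S$ be the corresponding sum of $\ell$. As before $\mu=\nu e^S$, and now $e^S\ge L^{-3}$. We have $\ell=-\log L$ on the support of $\omega$. Moreover, $v|\ell|\le w+uk$, whence $d_{v|\ell|}\le\Gamma_0$ outside $X$. So~\eqref{eq:claim} yields
\[
L^{-3}\int\nu S^2\le\int(\mu-\nu)S=3\int\omega\ell+3\int v\ell\,(1-v\circ v)\le-3\tau\log L+6\Gamma_0\tau+O(\gamma).
\]
By the choice of $L$ this means that $\tau+\int\nu S^2\lesssim\gamma$. In particular, both integrals in~\eqref{eq:claim} are $O(\gamma)$ for every tame $a$. Next,
\[
\int\nu S^2=3\int v\ell^2\,(v\circ v)+6\int u\,\bigl((v\ell)\circ(v\ell)\bigr)-6\int\omega\,\bigl((v\ell)\circ(v\ell)\bigr).
\]
On the right, the first integral is $\int v\ell^2+O(\gamma)$ by~\eqref{eq:claim}, and the second is at least $-O(\gamma)$ by~\eqref{eq:tame}. Since $2\ell(x,z)\ell(z,y)\le\ell(x,z)^2+\ell(z,y)^2$, the third is at most $\int\omega\,((v\ell^2)\circ v)=O(\gamma)$. Consequently $\int v\ell^2\lesssim\gamma$.

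It remains to treat the extreme values of $k$. Let $w_0$ agree with $w$ where $k<1/(2L^2)$ and vanish elsewhere. From $v\circ v\le L^2k$ and~\eqref{eq:claim} we get
\[
\int w_0\le2\int w_0\,(1-v\circ v)\lesssim\gamma.
\]
Since $w\le2L^2v+w_0$, the estimates~\eqref{eq:claim} and~\eqref{eq:tame} then give
\[
\int\omega k\le2L^2\int\omega\,(w\circ v)+\int u\,(w\circ w_0)\lesssim\gamma.
\]
Distinguishing the ranges $k<1/(2L^2)$, $1/(2L^2)\le k\le2L$, and $k>2L$, we see that $w(k-1)^2\lesssim w_0+v\ell^2+\omega k$ pointwise. Hence $\chi\lesssim\gamma$.

Finally, $h=d_R+d_{w(1-k)}$ and $|h|\le\Delta$ imply $h^2\le2\Delta|d_R|+d_{w(1-k)}^2$. Thus $\sigma\lesssim\delta+\chi\lesssim\gamma$, and Lemma~\ref{l:red} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K3}]
Let $W$ be the adjacency matrix of $G$, and put $M=1/p$ and $w=W/p$. Then~\eqref{eq:2sets} says that $\delta\le\eta/p^3$, and we have to bound $\cut{W-p}=p\cut{w-1}$. Case (c) is immediate from Proposition~\ref{p:bdd}.

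Lemma~\ref{l:red} and Proposition~\ref{p:gen} give $\cut{w-1}\lesssim\delta M^2$. If $\delta M^2\ge1$, then we also have $\cut{w-1}\le2+\sqrt\sigma\lesssim M\sqrt\delta$. Hence $\cut{W-p}\lesssim\min(\delta/p,\sqrt\delta)$, which settles case (a).

In case (b) we have $\delta\le cM^{-4}$. If $c$ is small, then every $x\in V$ satisfies
\[
|d_u(x)-d(x)^2|=\Bigl|\int\bigl(w(y,z)-1\bigr)w(x,y)w(x,z)\,dy\,dz\Bigr|\le4M^2\cut{w-1}\le1.
\]
So $d_u>3$ on $Z=\{x\colon d(x)>2\}$. As $\int_Z(d_u-1)\le\delta$, it follows that $\lambda(Z)\le\delta/2$ and $\int_Zd_u\le2\delta$. Let $w'$ arise from $w$ by setting the rows and columns in $Z$ to zero, and put $u'=w'\,(w'\circ w')$. Only triangles meeting $Z$ are lost, so $\|u-u'\|_1\le3\int_Zd_u\le6\delta$ and $\cut{u'-1}\le7\delta$. Proposition~\ref{p:bdd} with $\Delta=2$ yields $\cut{w'-1}\lesssim\delta M$. Since $\|w-w'\|_1\le\delta M$, we conclude that $\cut{W-p}\lesssim\delta\le c\eps$.
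\end{proof}

\section{Proof of Theorem~\ref{thm:ex}}\label{sec:ex}

It suffices to find a symmetric kernel $W\colon V^2\to[0,1]$ such that $U=W\,(W\circ W)$ satisfies
\begin{equation}\label{eq:goal}
\cut{U-p^3}<\eta\qquad\text{and}\qquad\Bigl|\int W-p\Bigr|>\eps.
\end{equation}
Indeed, replace each $x\in V$ by $(\lambda(x)+o(1))n$ vertices, and insert edges independently with the probabilities given by $W$. With high probability the resulting graph differs from the blow-up of $W$ by $o(1)$ in the cut norm. By the counting lemma it has the desired properties for large $n$.

\begin{proof}[Proof of part (a)]
If $p>1/24$, take $W=p-2\eps$, for which $\cut{U-p^3}\le6\eps p^2\le144\eps p^3$.

For $p\le1/24$ we use the classical Latin square graphs. Let $g=\lfloor1/(33\eps)\rfloor$, so that $g\ge1/(66\eps)\ge1/p$. Choose a prime $Q$ with $g/(4p)\le Q\le g/(2p)$, and note that $Q\ge6g$. Fix $g$ directions in the plane $V=\mathbb F_Q^2$, and let $H$ be the graph in which two distinct points are adjacent if they determine one of these directions. It is regular of density $q=g(Q-1)/Q^2\ge p$, and its nontrivial eigenvalues are $Q-g$ and $-g$. Every edge lies in exactly
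\[
t=Q-2+(g-1)(g-2)\ge g^2+Q/2
\]
triangles. Define $\alpha>0$ by $\alpha^3qt/Q^2=p^3$ and let $W=\alpha H$. Then $U=p^3H/q$, and the expander mixing lemma gives
\[
\cut{U-p^3}\le\frac{p^3Q}{g(Q-1)}\le\frac{2p^3}g\le132\eps p^3.
\]
Using $q\le g/Q$, and $(1+x)^{-1/3}\le1-x/4$ for $0\le x\le1/8$, we also find
\[
\int W=\alpha q\le p\Bigl(\frac t{g^2}\Bigr)^{-1/3}\le p\Bigl(1+\frac1{8gp}\Bigr)^{-1/3}\le p-\frac1{32g}<p-\eps.
\]
In particular $\alpha\le1$, and~\eqref{eq:goal} holds.
\end{proof}

\begin{proof}[Proof of part (b)]
We start with a bipartite graph of density greater than $\eps$ and add edges of very small weight that create evenly distributed triangles.

Let $Q=\lfloor1/(3\eps)\rfloor\ge5$, so that $Q-1\ge1/(5\eps)$, and let $r$ be large. Let $V$ be the disjoint union of $X=[Q]^r$ and $Y=[r]\times[Q]$, with the masses $2/3$ and $1/3$ spread uniformly over $X$ and $Y$, respectively. Let $H$ be the bipartite graph joining $x\in X$ to $(j,x_j)\in Y$ for every $j\in[r]$. Then $\int H=4/(9Q)\ge4\eps/3$. The kernel $K=H\circ H$ is positive at $(x,x')\in X^2$ if and only if $x$ and $x'$ agree in some coordinate. It is also positive at all pairs in $Y^2$ whose first entries differ.

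On $X$, with the uniform probability measure, consider the noise kernels
\[
g_\rho(x,x')=\prod_{j=1}^r\bigl(1+\rho\,(Q\mathbf 1_{x_j=x'_j}-1)\bigr).
\]
They have common eigenspaces with eigenvalues $\rho^i$ for $0\le i\le r$, where $i=0$ corresponds to the constants. The kernels $f=g_{-1/(Q-1)}$ and $g=g_{3/(Q-1)}$ are nonnegative, and $f$ is a multiple of the indicator function of the pairs that differ in every coordinate. In $\frac34f+\frac14g$ the eigenvalue for $i=1$ vanishes, and those for $i\ge2$ have absolute value at most $3/(Q-1)^2\le75\eps^2$. Let $g'$ arise from $g$ by setting it to zero where $K=0$ and rescaling to mean $1$ on $X^2$. The discarded mass is at most $(1-1/Q)^r$, so $\|g-g'\|_1\to0$ as $r\to\infty$.

Extend $f$ by zero to $V^2$. Let $b$ be the kernel that equals $g'/4$ on $X^2$, equals $r/(r-1)$ on the pairs in $Y^2$ whose first entries differ, and vanishes elsewhere. Then $\int b=2/9$. Put
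\[
u_0=\tfrac34f+b+QH.
\]
For $y\in Y$ the functions $QH(\cdot,y)-1$ on $X$ have mean square $Q-1$, and they are orthogonal when the first entries of the points $y$ differ. So the restriction of $u_0-1$ to $X\times Y$ has cut norm at most $\sqrt{Q/r}$. Its restriction to $Y^2$ has $L^1$-norm at most $2/r$. We may therefore fix $r$ so large that $\cut{u_0-1}<76\eps^2$.

Permuting the coordinates, and the symbols in each coordinate, preserves all these kernels. These symmetries act transitively on the support of $f$ and on the edges of $H$. In particular, $f\circ f$ is a positive constant on the support of $f$, so $\alpha^3f\,(f\circ f)=\frac34f$ for some $\alpha>0$. Set
\[
W=H+p\alpha f+p^3b/K,
\]
where $b/K=0$ wherever $b=0$. The three summands have disjoint supports, so $0\le W\le1$ for small $p$.

We expand $U$ in powers of $p$. Every triangle contains zero or two edges of $H$, and $fK=0$, so there are no terms of order less than $p^3$. The coefficient of $p^3$ is
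\[
\tfrac34f+b+H\,\bigl(H\circ(b/K)+(b/K)\circ H\bigr).
\]
By symmetry the last summand is a multiple of $H$. Its integral is $2\int b=4/9$, so it equals $QH$. Thus $U/p^3\to u_0$ as $p\to0$. Since $\int W\ge4\eps/3$, condition~\eqref{eq:goal} holds for all sufficiently small $p$.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

Our results leave the following points open or in need of comment.
\begin{itemize}
\item Let $\eta(\eps,p)$ be the supremum of all $\eta$ for which~\eqref{eq:2sets} implies $(\eps,p)$-quasirandomness. Theorems~\ref{thm:K3} and~\ref{thm:ex} give $\eta(\eps,p)=\Theta(\eps p^3)$ for $\eps\le p^4/66$, and $\eta(\eps,p)=\Theta(\eps^2p^3)$ for $\eps\le1/15$ and $p\le p_0(\eps)$. We have not determined the order of $\eta(\eps,p)$ between these ranges. For $p^4<\eps\le p/66$ our bounds differ by a factor $O(1/p)$. Is $\eta(\eps,p)=\Theta(\eps p^3)$ there as well? By Theorem~\ref{thm:K3}(c), a counterexample would need vertices of degree much larger than $pn$.

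\item For a graph $F$ with $m$ edges, the best exponent of $p$ in a bound that is linear in $\eps$ is at least $m-1$, as $G(n,p-2\eps)$ shows, and at most $Cm^2$ by Theorem~\ref{thm:F}. We do not know whether it is $O(m)$, even for cliques.

\item The average over all edges in the definition of $N_F$ cannot be replaced by an arbitrary single edge. Let $F$ consist of two triangles sharing an edge. On two points of equal mass, let $W$ take the value $t$ on the diagonal and $1$ elsewhere. The density of $F$ rooted at the shared edge takes the values $t(1+t^2)^2/4$ and $t^2$, and these coincide for some $t\in(0,1/2)$.
\end{itemize}

\end{document}
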